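\documentclass[aps,eqsecnum,amsmath,amssymb,nofootinbib]{revtex4}
\begin{document}
\title{\boldmath Decay constants of $D^*$ and $D_s^*$ from QCD sum rules:\\ the quark condensate beyond one loop and bounds without duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We improve the sum rule for the charmed vector mesons in two ways. First, we derive the Wilson coefficient of the quark condensate to all orders in the large-$\beta_0$ limit, with its full dependence on the heavy-quark mass. We also estimate the four-loop perturbative term from its known moments. Second, we use a nonnegative weight with a double zero in the continuum. Without assuming duality, we obtain $f_{D^*}\le(243\pm11)$ MeV and $f_{D_s^*}\le(296\pm15)$ MeV, the strongest bounds of this kind known to us. Subtracting the remaining continuum gives $f_{D^*}=(223\pm12_{\rm OPE}\pm10_{\rm syst})$ MeV and $f_{D_s^*}=(281\pm16_{\rm OPE}\pm8_{\rm syst})$ MeV. These values agree with lattice QCD but do not reach its precision.
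\end{abstract}
\maketitle

\section{Introduction}
The decay constant of a charmed vector meson $V$ is defined by $\langle0|j_\mu|V\rangle=f_VM_V\varepsilon_\mu$, with $j_\mu=\bar q\gamma_\mu c$. QCD sum rules \cite{svz} obtain it from the transverse part of
\begin{equation}
i\int d^4x\,e^{ipx}\langle0|Tj_\mu(x)j_\nu^\dagger(0)|0\rangle
=\Big(-g_{\mu\nu}+\frac{p_\mu p_\nu}{p^2}\Big)\Pi(p^2)+\frac{p_\mu p_\nu}{p^2}\Pi_L(p^2).
\end{equation}
Neglecting the tiny width of $V$, its Borel transform is
\begin{equation}\label{borel}
\Pi(\tau)=f_V^2M_V^2e^{-M_V^2\tau}+\int ds\,e^{-s\tau}\rho_{\rm cont}(s),\qquad \rho_{\rm cont}\ge0 .
\end{equation}
The left-hand side is calculated by the operator product expansion (OPE). The continuum is usually modelled by quark--hadron duality.

Using a $\tau$-dependent duality threshold, Lucha, Melikhov and Simula \cite{lms} found
\begin{equation}\label{old}
f_{D^*}=(252.2\pm22.3\pm4)\ {\rm MeV},\qquad f_{D_s^*}=(305.5\pm26.8\pm5)\ {\rm MeV}.
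\end{equation}
Other direct determinations gave $f_{D^*}=242^{+20}_{-12}$ MeV \cite{gkpr} and $(253.5\pm18.3)$ MeV \cite{nar}; see also \cite{others}. Combining the latter with a sum rule for $f_{D^*}/f_D$ gave $(250\pm11)$ MeV \cite{nar}. The most precise lattice results known to us are lower \cite{clqcd}:
\begin{equation}\label{lat}
f_{D^*}=229.2(2.6)(1.7)\ {\rm MeV},\qquad f_{D_s^*}=269.1(3.0)(0.3)\ {\rm MeV}.
\end{equation}

These sum rules have two limitations. The first is that the large quark-condensate term is kept only to $O(\alpha_s)$. Higher orders are known at high energy \cite{cgs}, in the static limit \cite{cg}, and for low-energy moments of the pseudoscalar correlator \cite{hpqcd}. We know of no result with the full momentum dependence needed in (\ref{borel}).

The second limitation is duality itself. Dropping the continuum in (\ref{borel}) avoids it and gives an upper bound \cite{khod}. The published bounds are $f_{D^*}<297$ MeV and $f_{D_s^*}<347$ MeV \cite{gkpr}, and $f_{D^*}\le(267\pm17)$ MeV \cite{nar}. Bounds derived through sum-rule ratios, such as $(266\pm8)$ MeV in \cite{nar}, do rely on duality.

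Positivity implies more. For every real $s_*$, Eq.~(\ref{borel}) gives
\begin{equation}\label{ineq}
\Big(s_*+\frac{d}{d\tau}\Big)^2\Pi(\tau)\ \ge\ f_V^2M_V^2\,(s_*-M_V^2)^2e^{-M_V^2\tau},
\end{equation}
because the difference is $\int ds\,(s_*-s)^2e^{-s\tau}\rho_{\rm cont}$. Let $\bar s=-\Pi'/\Pi>M_V^2$ and $\sigma^2=\Pi''/\Pi-\bar s^2$. The best choice, $s_*=\bar s+\sigma^2/(\bar s-M_V^2)$, limits the ground-state share of $\Pi(\tau)$ to $\sigma^2/[\sigma^2+(\bar s-M_V^2)^2]$. Two poles, at $M_V^2$ and $s_*$, attain this share with the same $\Pi$, $\Pi'$ and $\Pi''$. No better bound therefore follows from these three numbers.

This is the classical Chebyshev--Markov inequality \cite{akh}. Polynomial weights that suppress the continuum \cite{bps} and positivity constraints on Borel sum rules \cite{pos} have also been used before. Our contribution is to extend the OPE and to apply (\ref{ineq}) to $D^*$ and $D_s^*$.

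\section{Operator product expansion}
We denote the charm pole mass by $M$, and set $m=\overline m_c(\overline m_c)$ and $a=\alpha_s(m)/\pi$. Further, $C_F=4/3$ and $\beta_0=11/4-n_l/6$, with $n_l=3$ light flavours. The quark-condensate term is
\begin{equation}\label{cdef}
\Pi_{\bar qq}(p^2)=-\frac{\overline m_c\langle\bar qq\rangle}{M^2-p^2}\,C(w),\qquad w=\frac{p^2}{M^2},\qquad C=1+O(a).
\end{equation}
The product $\overline m_c\langle\bar qq\rangle$ is scale invariant. The pole mass is used only at intermediate steps.

The function $C$ is given by forward scattering of the current on a light quark of zero momentum, traced with the unit Dirac matrix. We contract the currents with a vector $e$ such that $e\cdot p=0$. In an integral over the gluon momentum $k$ we may then replace
\[
(k\cdot e)^2\to\tfrac13e^2\big[k^2-(k\cdot p)^2/p^2\big].
\]
Set $M=1$, $D_0=w-1$ and $D=(p+k)^2-1$. In Feynman gauge, the one-loop graphs divided by the tree graph give
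\begin{equation}\label{graphs}
-ig^2C_F\int\frac{d^4k}{(2\pi)^4}\frac{1}{k^2D}
\left\{\frac{4(1-k\cdot p)}{D_0}
+\frac{4k\cdot p+\frac43k^2+\frac83(k\cdot p)^2/w}{k^2}
+\frac{4D_0}{k^2}\right\}.
\end{equation}
The three terms are the charm self-energy, the two vertex corrections, and the gluon exchange between the light-quark legs. Light-quark self-energies are scaleless.

To sum the light-quark bubbles we use the standard method of \cite{nna}, applied to the static correlator in \cite{grozin}. One multiplies the gluon propagator by $(-k^2)^{-u}$. Terms in which $D$ cancels are scaleless, so we may replace $k\cdot p$ by $-(D_0+k^2)/2$. The braces in (\ref{graphs}) become
\begin{equation}
\Big(\frac83-\frac{2}{3w}\Big)\frac{D_0}{k^2}+\frac83-\frac4{3w}+\frac{2k^2}{3w}+\frac{4+2k^2}{D_0}.
\end{equation}
One Feynman parameter gives, for $j=0,\pm1$ and by analytic continuation in $u$,
\begin{equation}
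\int\frac{d^4k}{i\pi^2}\,\frac{(k^2)^{-j}}{(-k^2)^u\,k^2D}=\frac{\pi}{\sin\pi u}F_j,\qquad
F_j={}_2F_1(u+j,u+j+1;2;w).
\end{equation}
On-shell mass renormalization subtracts the residue of $1/D_0$ at $w=1$. The result is $aC_FH(u,w)$, where
\begin{equation}\label{H}
H=\frac{\pi}{4\sin\pi u}\left\{\Big(\frac83-\frac2{3w}\Big)(w-1)F_1+\Big(\frac83-\frac4{3w}\Big)F_0+\frac{2F_{-1}}{3w}+\frac{G(w)-G(1)}{w-1}\right\}
\end{equation}
and $G=4F_0+2F_{-1}$.

At $u=0$ we have $F_0=F_{-1}=(1-w)F_1=1$, and the braces vanish. The divergences associated with $\overline m_c$ and $\langle\bar qq\rangle$ have thus cancelled. To all orders in the large-$\beta_0$ limit, with the coupling taken at a scale $\mu$,
\begin{equation}\label{allorders}
C=1+C_F\sum_{n\ge0}\beta_0^n\,a(\mu)^{n+1}\,\partial_u^n\Big[\big(e^{5/3}\mu^2/M^2\big)^uH(u,w)\Big]_{u=0}.
\end{equation}
For $w<1$, a renormalon at $u=\frac12$ enters only through $G(1)\propto\Gamma(1-2u)$. It disappears when $M$ is eliminated in favour of $m$. For this Wilson coefficient, this explains the advantage of the running mass that \cite{lms} observed in the perturbative term.

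Write $H=H_0+uH_1+\dots$ and $L=-\ln(1-w)$. The expansions in the Appendix give
\begin{align}
H_0&=1-\frac1{2w}+\frac{1-w}{2w^2}L,\\
H_1&=\frac{1-w}{2w^2}L^2+\Big(1+\frac1{4w}+\frac1{4w^2}\Big)L-\frac12-\frac1{4w}
+\frac32\,\frac{\zeta_2-{\rm Li}_2(w)}{1-w}.\label{H1}
\end{align}
The full two-loop coefficient is then
\begin{equation}\label{C2}
C=1+aC_FH_0+a^2\Big[\beta_0C_F\big(H_1+\tfrac53H_0\big)+R(w)\Big]+O(a^3),
\end{equation}
where the remainder $R$ is independent of $n_l$.

There are three independent checks. First, $H_0$ reproduces the one-loop result of \cite{gkpr}. Second, for $w\to-\infty$ the constant multiplying $\beta_0a^2$ is $14/9$. This reproduces the $n_l$ term of the known coefficient $191/18-7n_l/27$ \cite{cgs}. Third, for $w\to1$ the factor multiplying $\beta_0a^2$ is $19/9+4L$. This agrees with the static theory, as shown in the Appendix.

The last two comparisons also fix both limits of the remainder:
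\begin{equation}\label{Rlim}
R\to\frac{19}{3}\quad(w\to-\infty),\qquad R\to0.71-2.33\,L\quad(w\to1).
\end{equation}
The first limit omits the small charm-loop contribution. We have not calculated $R$ between these limits.

For the perturbative part we write the spectral density as
\begin{equation}\label{rho}
\rho_{\rm pert}=\frac{s}{8\pi^2}\Big[\sum_ka^kr_k(z)+\delta r(z)\Big],\qquad z=\frac1t=\frac{m^2}{s},
\end{equation}
where $\delta r$ contains the strange-quark mass. The Appendix collects these functions. At four loops we use the moments $\int_0^1dz\,z^{n-1}r_3=\frac32\bar C_n$ of \cite{mm4}. For three light flavours and one heavy flavour they are
\begin{equation}\label{four}
\bar C_{1,2,3,4}=-7.1633,\ -3.8560,\ -2.1429,\ -1.1228 .
\end{equation}

\section{Extraction of the decay constants}
Any $s_*$ gives a valid inequality. For both mesons we take $s_*=7m^2$ and $\tau=0.8/m^2=0.49\ {\rm GeV}^{-2}$, which corresponds to the weight
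\begin{equation}
K(t)=\Big(\frac{7-t}{6}\Big)^2e^{-0.8(t-1)},\qquad K(1)=1,\quad K'(1)=-1.1333,\quad K''(1)=1.2289 .
\end{equation}
Near $t=1$, this weight falls like an ordinary Borel weight with $\tau=0.7\ {\rm GeV}^{-2}$. Radiative corrections to the condensate therefore matter.

The sum rule becomes
\begin{equation}\label{sr}
f_V^2=\frac{m^4\,(\Omega-\Delta)}{8\pi^2M_V^2\,K(M_V^2/m^2)},\qquad
\Delta=\frac{8\pi^2}{m^4}\int ds\,K(s/m^2)\rho_{\rm cont}(s)\ge0 .
\end{equation}
Taking the remaining power corrections from \cite{gkpr}, its QCD side is
\begin{equation}\label{omega}
\Omega=\sum_ka^kI_k+\delta I
+\chi\Big[1+aS_1+a^2S_2+\frac\epsilon2K'(1)-\frac{m_0^2}{4m^2}K''(1)\Big]
-\frac{2\pi^2}{3m^4}\Big\langle\frac{\alpha_s}{\pi}GG\Big\rangle .
\end{equation}
Here $I_k=\int_1^\infty dt\,tKr_k$, and $\delta I$ is the same integral of $\delta r$. Further, $\chi=-8\pi^2\overline m_c\langle\bar qq\rangle/m^4$, $\epsilon=\overline m_q/\overline m_c$, and $m_0^2$ is the ratio of the mixed condensate to the quark condensate.

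All numbers below were evaluated by hand from closed forms and series. The exponential integrals $\kappa_n=\int_1^\infty dt\,K/t^n$ are
\begin{equation}
\kappa_{-1}=1.504991,\quad\kappa_0=0.837674,\quad\kappa_1=0.532875,\quad\kappa_2=0.374327 .
\end{equation}

\emph{Perturbative term.} The Appendix gives $I_0=0.871$, $I_1=0.534$ and $I_2=0.576$. To estimate $I_3$, write $I_k=\int_0^1dz\,r_k\,z^{-3}K(1/z)$. The least-squares cubic approximation to $z^{-3}K(1/z)$ is fixed by its moments $\kappa_{-1},\dots,\kappa_2$:
\begin{equation}
z^{-3}K(1/z)\approx-0.9568+14.717z-19.665z^2+6.634z^3 .
\end{equation}
With the lower-order moments of \cite{mm3}, this approximation gives $0.871$, $0.540$ and $0.37$ for $I_0$, $I_1$ and $I_2$. The first is exact because $r_0$ is cubic. With (\ref{four}) it gives $I_3\approx-22.8$. We assign this term a 100\% error, to allow for the approximation and for higher orders.

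\emph{Quark condensate.} Let $h_i$ and $\bar R$ be the integrals of $K$ against the spectral densities of $H_i/(1-w)$ and $R/(1-w)$. The Appendix gives $h_0=0.687$ and $h_1=4.30$. We eliminate the pole mass using $M^2/m^2=1+d_1a+d_2a^2$, with $d_1=8/3$ and $d_2=22.416$ \cite{gray}. This replaces $K(t)$ by $K(tM^2/m^2)$, and expansion in $a$ yields
\begin{align}
S_1&=d_1K'(1)+C_Fh_0=-2.106,\\
S_2&=d_2K'(1)+\tfrac12d_1^2K''(1)+\tfrac12C_Fd_1\big[K'(1)-1+\kappa_2\big]
+\beta_0C_F\big(h_1+\tfrac53h_0\big)+\bar R\nonumber\\
&=-25.40+4.37-3.13+16.34+\bar R=-7.82+\bar R .
\end{align}
The new term cancels two thirds of the large contribution from the mass conversion.

The two limiting forms (\ref{Rlim}) give $\bar R=6.3$ and $\bar R=-1.0$. We adopt $\bar R=2\pm5$. This is an estimate, since the limits need not bracket the true value. For higher orders we add a separate error equal to the whole $O(a^2)$ term.

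\emph{Input.} We use \cite{pdg,flag,mcneile,gkpr}
\begin{gather}
m=(1.273\pm0.005)\ {\rm GeV},\qquad a=0.123\pm0.004,\qquad \overline m_s/\overline m_c=0.085,\nonumber\\
\langle\bar qq\rangle(2\ {\rm GeV})=-[(278\pm6)\ {\rm MeV}]^3,\qquad
\langle\bar ss\rangle/\langle\bar qq\rangle=1.08\pm0.16,\\
m_0^2=(0.8\pm0.2)\ {\rm GeV}^2,\qquad
\langle\tfrac{\alpha_s}{\pi}GG\rangle=(0.012\pm0.012)\ {\rm GeV}^4 .\nonumber
\end{gather}
The range for $\langle\bar qq\rangle$ spans the central values of \cite{flag} and \cite{mcneile}. With $\overline m_c(2\ {\rm GeV})=1.094$ GeV, we have $\chi=0.706$ for $D^*$ and $\chi=0.763$ for $D_s^*$.

Table~\ref{tab} lists the contributions to $\Omega$. The mixed condensate carries a 40\% error, which includes its unknown radiative correction. The factorized four-quark term is $-0.007$; we omit it and allow $\pm0.03$ for all operators of dimension six or more. The error of $\delta I$ is a geometric estimate of its $O(a^2)$ term.

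\begin{table}[h]
\caption{\label{tab}Contributions to $\Omega$. Errors are added in quadrature.}
\begin{tabular}{lcc}\hline
 & $D^*$ & $D_s^*$\\\hline
$I_0+aI_1+a^2I_2$ & $0.946$ & $0.946$\\
$a^3I_3$ & $-0.042\pm0.042$ & $-0.042\pm0.042$\\
$\delta I$ & $0$ & $0.234\pm0.071$\\
$\chi(1+aS_1+a^2S_2)$ & $0.461$ & $0.498$\\
\quad error from $\bar R$ & $\pm0.053$ & $\pm0.058$\\
\quad error from higher orders & $\pm0.062$ & $\pm0.067$\\
$m_s\langle\bar ss\rangle$ & $0$ & $-0.037$\\
mixed condensate & $-0.107\pm0.043$ & $-0.116\pm0.046$\\
gluon condensate & $-0.030\pm0.030$ & $-0.030\pm0.030$\\
dimension $\ge6$ & $\pm0.030$ & $\pm0.030$\\
error from $\langle\bar qq\rangle$, $\langle\bar ss\rangle$ & $\pm0.023$ & $\pm0.056$\\
error from $m$, $a$ & $\pm0.02$ & $\pm0.02$\\\hline
$\Omega$ & $1.227\pm0.114$ & $1.453\pm0.149$\\\hline
\end{tabular}
\end{table}

\subsection{\boldmath The $D^*$ meson}
For $M_V=2.0103$ GeV we have $K(M_V^2/m^2)=0.1708$, so $f_{D^*}=219.5\sqrt{\Omega-\Delta}$ MeV. Positivity of $\Delta$ gives
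\begin{equation}\label{b1}
f_{D^*}\le(243\pm11_{\rm OPE})\ {\rm MeV}.
\end{equation}
The error is the uncertainty in the position of the bound.

Most of the gain does not depend on our estimates of $I_3$ and $\bar R$. The ordinary Borel weight at the same $\tau$ gives a bound of about $0.30$ GeV. The weight $K$ with $I_3=S_2=0$, that is, with the previously used OPE, already gives 253 MeV. Nor does the gain come from the updated condensates: those of \cite{lms} would lower (\ref{b1}) to 236 MeV.

To obtain a value for $f_{D^*}$ we now assume duality, for $\Delta$ only. We replace $\rho_{\rm cont}$ by $\rho_{\rm pert}\,\theta(s-s_0)$ and vary $\sqrt{s_0}-M_V$ from 0.3 to 0.6 GeV. This range starts below the constant $\overline{\rm MS}$ threshold of \cite{lms} and ends near the first radial excitation.

In the region that matters, $8\pi^2\rho_{\rm pert}/m^2\approx2.3t-2.6$ to a few percent. The two ends of the range give $\Delta=0.283$ and $0.099$, so the continuum is about 16\% of $\Omega$. Taking their midpoint and half-difference, we find
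\begin{equation}
f_{D^*}=(223\pm12_{\rm OPE}\pm10_{\rm syst})\ {\rm MeV}.
\end{equation}
At fixed OPE input, no other model of the continuum can raise this value by more than 20 MeV.

\subsection{\boldmath The $D_s^*$ meson}
For $M_V=2.1122$ GeV we have $K(M_V^2/m^2)=0.1232$, so $f_{D_s^*}=245.9\sqrt{\Omega-\Delta}$ MeV. Hence
\begin{equation}\label{b2}
f_{D_s^*}\le(296\pm15_{\rm OPE})\ {\rm MeV}.
\end{equation}
The bound would be 307 MeV with $I_3=S_2=0$, and 281 MeV with the condensates of \cite{lms}.

Here $8\pi^2\rho_{\rm pert}/m^2\approx2.3t-2.0$. The same threshold range gives $\Delta$ between $0.220$ and $0.071$, and therefore
\begin{equation}
f_{D_s^*}=(281\pm16_{\rm OPE}\pm8_{\rm syst})\ {\rm MeV}.
\end{equation}
Dividing by the lattice averages $f_D=212.0(7)$ MeV and $f_{D_s}=249.9(5)$ MeV \cite{flag}, we obtain
\begin{equation}
f_{D^*}/f_D=1.05\pm0.07,\qquad f_{D_s^*}/f_{D_s}=1.13\pm0.07 .
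\end{equation}

\section{Summary and conclusions}
\begin{itemize}
\item[(i)] Equations (\ref{H}) and (\ref{allorders}) give the quark-condensate coefficient to all orders in the large-$\beta_0$ limit, for arbitrary $p^2/M^2$. They determine its two-loop $n_l$ dependence exactly and agree with independent calculations in both kinematic limits.

\item[(ii)] The bounds (\ref{b1}) and (\ref{b2}) need no continuum threshold. They lower the earlier duality-free limits from $(267\pm17)$ to $(243\pm11)$ MeV for $D^*$, and from 347 to $(296\pm15)$ MeV for $D_s^*$. They lie only 6\% and 10\% above the lattice values. They also lie below the central values (\ref{old}), though by less than one standard deviation.

\item[(iii)] With duality applied to the remaining 10--16\% of the sum rule, the total errors are 16 and 18 MeV, against 23 and 27 MeV in \cite{lms}. The two error budgets are built differently: we estimate truncation errors from the last included terms, whereas \cite{lms} varies the renormalization scale. Our central values are 29 and 24 MeV lower and agree with (\ref{lat}).

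\item[(iv)] The advance is within the sum-rule method. Lattice QCD remains five to six times more precise, and the combined result of \cite{nar} quotes a smaller error than our estimate of $f_{D^*}$. The inequality (\ref{ineq}) is exact, but its numerical evaluation rests on a truncated OPE with estimated errors. The next useful step is to calculate $R(w)$, whose low-energy moments should be accessible by the method of \cite{hpqcd}.
\end{itemize}

\appendix
\section{Details of the OPE}
\emph{Expansion in $u$.} Expanding the hypergeometric series, after Euler's transformation in the case of $F_1$, gives up to $O(u^3)$
\begin{gather}
F_0=1+u\phi+u^2\psi,\qquad F_{-1}=1-\tfrac12uw+u^2\eta,\nonumber\\
(1-w)F_1=e^{2uL}(1-u\phi+u^2\psi),
\end{gather}
where
\begin{gather}
\phi=1+\Big(1-\frac1w\Big)L,\qquad \psi=\Big(1-\frac1w\Big)L^2+\phi+{\rm Li}_2(w),\nonumber\\
\eta={\rm Li}_2(w)-\frac12-\frac{3w}4-\frac12\Big(w-\frac1w\Big)L .
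\end{gather}
At $w=1$ these equal $\phi=1$, $\psi=1+\zeta_2$ and $\eta=\zeta_2-\frac54$. Substitution in (\ref{H}) yields $H_0$ and $H_1$.

\emph{Threshold limit.} For $w\to1$, $C$ factorizes as $[M/\overline m_c(M)]\,C_\perp^2\,C_{\rm stat}$. At $\mu=M$, the mass ratio \cite{gray}, the matching coefficient of the current \cite{bek} and the static condensate coefficient \cite{cg} are
\begin{align}
M/\overline m_c(M)&=1+\tfrac43a+\Big[16.110-\big(\tfrac{71}{144}+\tfrac{\pi^2}{18}\big)n_l\Big]a^2,\nonumber\\
C_\perp&=1-\tfrac43a+\Big[-11.493+\big(\tfrac{445}{864}+\tfrac{\pi^2}{36}\big)n_l\Big]a^2,\\
C_{\rm stat}&=1+2a+\Big[17.835-\tfrac89n_l+\big(8.670-\tfrac23n_l\big)L\Big]a^2 .\nonumber
\end{align}
The Borel transformation maps $L$ to $\ln(M^2\tau e^{\gamma_E})$, which is the logarithm of \cite{cg} at Euclidean time $2M\tau$. The $O(a^2)$ term of the product is
\begin{equation}
6.514-\tfrac{19}{54}n_l+\big(8.670-\tfrac23n_l\big)L=\beta_0\big(\tfrac{19}9+4L\big)+0.71-2.33L .
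\end{equation}
Its $n_l$ dependence agrees exactly with (\ref{C2}), since $H_0\to\frac12$ and $H_1\to3L+\frac34$.

\emph{Weighted condensate integrals.} Partial fractions give
\begin{align}
\frac{2H_0}{1-w}&=\frac1{1-w}+\frac{L-w}{w^2},\nonumber\\
\frac{4H_1}{1-w}&=\frac{2L^2+(2w+1)L-w}{w^2}+\frac{6L-3}{1-w}+6\,\frac{\zeta_2-{\rm Li}_2(w)}{(1-w)^2}.
\end{align}
On the cut, ${\rm Im}\,L=\pi$ and ${\rm Im}\,L^2=-2\pi\ln(t-1)$. The term $1/(1-w)$ contributes $K(1)=1$. The term $L/(1-w)$ contributes $\lambda=\int_1^\infty dt\,K'\ln(t-1)=0.7273$. Using $\zeta_2-{\rm Li}_2(w)={\rm Li}_2(1-w)-L\ln w$, we obtain $h_0=(1+\kappa_2)/2$ and
\begin{equation}
4h_1=3+12\lambda+2\kappa_1+\kappa_2+\int_1^\infty dt\,K\left[6\,\frac{t-1-\ln t}{(t-1)^2}-\frac{4\ln(t-1)}{t^2}\right].
\end{equation}
The two parts of the integral are $1.81$ and $2.23$, so $h_1=4.30$.

\emph{Perturbative densities.} Let $g(z)=2{\rm Li}_2(z)+\ln z\ln(1-z)$. At $\mu=m$, the known densities \cite{gkpr} are
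\begin{align}
r_0&=2-3z+z^3,\nonumber\\
r_1&=2-13z+\tfrac43z^2+\tfrac{29}3z^3-\tfrac23z(5+4z-5z^2)\ln z\nonumber\\
&\quad-\tfrac23(1-z)^2(4+5z)\ln(1-z)+\tfrac43r_0\,g(z),\\
t\,\delta r&=6\epsilon\,(1-z+aC_FX)-3\epsilon^2(1+z^2),\nonumber\\
X&=(1-z)\big[g(z)-\tfrac12(5+z)\ln(1-z)\big]+\tfrac12(3-4z-z^2)\ln z+\tfrac14(17-26z+z^2).\nonumber
\end{align}
We integrate them term by term in $z^n$ and $z^n\ln z$. In particular, $\int_1^\infty dt\,KX=1.258$, and $\delta I=0.155+0.105-0.026$ for $D_s^*$.

For the three-loop term \cite{cs} we use the high-energy expansion
\[
\Pi^{(2)}=\frac{3p^2}{16\pi^2}\sum_{n,l}D_{n,l}\Big(\frac{m^2}{p^2}\Big)^n\ln^l\frac{-p^2}{m^2}.
\]
The $D_{n,l}$ are given in Tables 2--4 of \cite{mm3}, with $n_h=1$ and $n_l=3$. Define $J_j=\int_1^\infty dt\,t^{j+1}r_k\,e^{-xt}$. Termwise Borel transformation gives, for $k=2$,
\begin{equation}
J_j=\frac32\sum_{n,l}(-1)^{n+j-1}D_{n,l}\,\partial_\nu^l\left[\frac{x^{n-2-j-\nu}}{\Gamma(n-1-j-\nu)}\right]_{\nu=0}.
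\end{equation}
This series converges for every $x>0$, because the $D_{n,l}$ grow only geometrically. At $x=0.8$, twenty terms suffice. With $I_k=e^{0.8}(49J_0-14J_1+J_2)/36$, we find
\[
\begin{array}{c|cccc}
k&J_0&J_1&J_2&I_k\\\hline
0&1.0433&3.9614&18.430&0.871\\
1&1.3456&6.3887&32.153&0.534\\
2&2.5159&11.2838&44.015&0.576
\end{array}
\]

\end{document}
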